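\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{On sumsets and distinct consecutive differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set $A$ of real numbers with distinct consecutive differences is known to
satisfy $|A+A|\gg |A|^{3/2}$. We construct such sets with
$|A+A|\leq |A|^{1.572}$. The previous exponent was $1.886$, and no large convex
set has so few sums. If an arbitrarily small proportion of the pairs may be
ignored, then the exponent $3/2$ is best possible. We also strengthen the known
lower bound for $|A+B|$ to an inequality for the additive energy.
\end{abstract}

\maketitle

\section{Introduction}

\noindent For finite sets $A$ and $B$ in an abelian group we write
\[
A\pm B=\{a\pm b : a\in A,\ b\in B\}.
\]
A set of real numbers $A=\{a_1<a_2<\cdots<a_k\}$ has {\em distinct consecutive
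differences} if no two of the numbers $a_{i+1}-a_i$ are equal. It is {\em convex}
if these numbers form a strictly increasing sequence.

Elekes, Nathanson, and Ruzsa \cite{ENR} showed that $|A+B|\gg k^{3/2}$ when $A$ is
convex and $|B|=k$. Solymosi \cite{S} found that distinct consecutive differences
are enough: they give $|A+B|\geq k\sqrt{\ell}/3$ for every set $B$ of $\ell$ reals.
An argument of Balog, Granville, and Solymosi \cite{BGS} improves this to
$(k-1)\sqrt{\ell/2}$. By an example of Ruzsa, in which $B$ is an arithmetic
progression, the order of magnitude is correct.

Ruzsa, Shakan, Solymosi, and Szemer\'edi \cite[Question 1]{RSSS} asked what happens
when $B=A$, a problem already raised in \cite{S}. The smallest sumsets known so far
were constructed by Ruzsa and Solymosi \cite{RS}, and have about $k^{1.886}$
elements. Our main result closes more than four fifths of the gap between the two
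exponents.

\begin{theorem}\label{main}
For every sufficiently large $k$ there is a set $A$ of $k$ integers with distinct
consecutive differences such that
\[
|A+A|\leq k^{1.572}.
\]
\end{theorem}

Rudnev and Stevens \cite{RuSt} proved that convex sets satisfy
$|A+A|\geq k^{30/19-o(1)}$ (see \cite{C,CDW} for later work), and
$30/19=1.578\ldots$. So Theorem \ref{main} shows that the extremal exponents of
$|A+A|$ for the two classes of sets are different.

Like Ruzsa and Solymosi, we start from a set $P$ with many differences and few
sums. They list its elements, with repetitions, so that no step occurs twice, and
add a long arithmetic progression to make the list increasing. This multiplies the
number of sums by about $k$. We order the elements by a random linear function
modulo a prime instead. Only about $|P-P|^{1/2}$ differences remain usable, but the
number of sums at most doubles.

\medskip

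On the side of lower bounds we prove the following. Let $r(s)$ be the number of
pairs $(a,b)\in A\times B$ with $a+b=s$, and let $E(A,B)=\sum_s r(s)^2$.

\begin{theorem}\label{energy}
Let $A$ and $B$ be nonempty sets of $k$ and $\ell$ real numbers, where $A$ has
distinct consecutive differences. Then
\[
|A+B|\geq \frac{E(A,B)}{2\ell}+\frac{k}{2}.
\]
Consequently
\[
|A+B|\geq \frac{1+\sqrt{8\ell+1}}{4}\,k.
\]
\end{theorem}

We do not determine the exact exponent for $|A+A|$. We do determine it for the
statistical form of the question, in which a few pairs may be left out.

\begin{theorem}\label{most}
Let $0<\varepsilon<1/2$. For a set $A$ of $k$ reals, let $\sigma_\varepsilon(A)$ be
the least size of a set that contains $a+a'$ for all but at most $\varepsilon k^2$
pairs $(a,a')\in A\times A$. If $A$ has distinct consecutive differences, then
\[
\sigma_\varepsilon(A)\geq \frac{1-2\varepsilon}{\sqrt2}\,k^{3/2}.
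\]
There are arbitrarily large sets $A$ of integers with distinct consecutive
differences for which
\[
\sigma_\varepsilon(A)\ll \varepsilon^{-1/2}k^{3/2}.
\]
\end{theorem}

In the last section we construct sets with distinct consecutive differences and
$|A-A|\leq k^{2-c}$. We also show that a lower bound $|A+A|\gg k^{3/2+c}$ would
improve a classical inequality of Freiman and Pigarev.

\section{Consecutive differences and energy}

We count close pairs of sums, as in \cite{S,RSSS}, but we do so separately at each
sum.

Let $A=\{a_1<\cdots<a_k\}$ have distinct consecutive differences, let $|B|=\ell$,
and let $S=\{s_1<\cdots<s_m\}$ be any set of reals. Put $a_{k+1}=s_{m+1}=\infty$.
A pair $(i,b)$ with $1\leq i\leq k$ and $b\in B$ is a {\em step from $s_u$} if
\[
a_i+b=s_u \quad\text{and}\quad a_{i+1}+b=s_v
\]
for some $v$ with $u<v\leq m+1$. We call $v-u$ the length of the step. Let $\rho_u$
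be the number of steps from $s_u$.

\begin{lemma}\label{steps}
We have $\sum_{u=1}^m \rho_u(\rho_u+1)\leq 2\ell m$.
\end{lemma}

\begin{proof}
The steps with a fixed $b$ give disjoint intervals $[u,v)$ inside $[1,m+1)$. Hence
the total length of all steps is at most $\ell m$. The indices $u$ and $v$
determine $a_{i+1}-a_i$, which is infinite only for $i=k$. So they determine $i$,
and then $b$. The steps from $s_u$ therefore have different lengths, and these add
up to at least $1+2+\cdots+\rho_u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{energy}]
Take $S=A+B$. Then $\rho_u=r(s_u)$, and Lemma \ref{steps} reads
$E(A,B)+k\ell\leq 2\ell m$. By the Cauchy--Schwarz inequality
$E(A,B)\geq k^2\ell^2/m$. Thus $2m^2-km-k^2\ell\geq 0$, which gives the second
bound.
\end{proof}

\section{Ladders}

A {\em ladder} with $q$ rungs is a sequence of triples
\[
(h_i,x_i,y_i)\in \mathbb Z\times\mathbb Z^d\times\mathbb Z^d,\qquad 1\leq i\leq q,
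\]
such that $h_1<\cdots<h_q$ and the vectors $y_i-x_i$ are distinct. Its {\em vertex
set} $V\subset\mathbb Z^{d+1}$ consists of all the points $(h_i,x_i)$ and
$(h_i,y_i)$. The first lemma reduces our task to finding one ladder with a small
sumset. It uses a product construction related to the recursion in \cite{RS}.

\begin{lemma}\label{power}
Suppose that a ladder has $q\geq2$ rungs, and write $|V+V|=q^{\beta}$ and
$|V-V|=q^{\gamma}$. Then for every $k$ there is a set $A$ of $k$ integers with
distinct consecutive differences such that
\[
|A+A|\leq (2q+1)(qk)^{\beta}\quad\text{and}\quad |A-A|\leq (2q+1)(qk)^{\gamma}.
\]
\end{lemma}

\begin{proof}
Choose $n\geq1$ with $k\leq q^n\leq qk$. For a word $w\in\{1,\ldots,q\}^n$ put
$h_w=(h_{w_1},\ldots,h_{w_n})$, and define $x_w$ and $y_w$ in the same way. Let
$\lambda(w)$ be the last letter of $w$ that differs from $q$, with $\lambda(w)=q$
if there is none. Put
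\[
X_w=(h_w,0,x_w),\qquad Y_w=(h_w,\lambda(w),y_w).
\]
Order words and vectors lexicographically, and let $w'$ denote the successor of $w$.
Then $X_w<Y_w<X_{w'}$, so we have an increasing sequence of $2q^n$ vectors. Its
consecutive differences are
\begin{align*}
Y_w-X_w&=(0,\ \lambda(w),\ y_w-x_w),\\
X_{w'}-Y_w&=(h_{w'}-h_w,\ -\lambda(w),\ x_{w'}-y_w).
\end{align*}
The sign of the middle entry tells the two kinds apart. A difference of the first
kind determines $w$, because the vectors $y_i-x_i$ are distinct. For the second
kind write
\[
w=(w_1,\ldots,w_{j-1},w_j,q,\ldots,q),\qquad
w'=(w_1,\ldots,w_{j-1},w_j+1,1,\ldots,1).
\]
The first nonzero entry of $h_{w'}-h_w$ is in position $j$, and $w_j=\lambda(w)$.
For $i<j$ the $i$-th block of $x_{w'}-y_w$ is $x_{w_i}-y_{w_i}$, which determines
$w_i$. So $w$ is determined again, and all consecutive differences are distinct.

Let $D$ be the dimension of these vectors, and apply the linear map
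$z\mapsto\sum_{i=1}^D z_iK^{D-i}$. If the integer $K$ is large enough, the sequence
remains increasing and its consecutive differences remain distinct. Let $A$ consist
of the first $k$ terms of the image. Apart from the middle entry, which lies in
$\{0,\ldots,q\}$, and up to the order of the coordinates, our vectors belong to
$V^n$. Hence $|A\pm A|\leq(2q+1)|V\pm V|^n$.
\end{proof}

The second lemma finds a ladder in a set with many differences. Random reduction
modulo a prime, followed by a lift to the integers, is familiar from Ruzsa's
modelling lemma (see \cite{R}).

\begin{lemma}\label{project}
Let $m\geq1$ and $P\subset\{0,1,\ldots,m\}^n$. Let $\Gamma$ be a set of $N$ pairs
$(x,y)\in P\times P$ whose differences $y-x$ are nonzero and distinct. Suppose that
for all integers $a,b$, not both zero, the map $(x,y)\mapsto ax+by$ takes each value
at most $L$ times on $\Gamma$, where
\[
L\geq\sqrt N \quad\text{and}\quad N/L>24m^4.
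\]
Then there is a ladder with at least $c_mN/L$ rungs and $|V+V|\leq 2|P+P|$. Here
$c_m>0$ depends only on $m$.
\end{lemma}

\begin{proof}
Take a prime $p$ with $N/L\leq p\leq 2N/L$. Write $\hat x=(1,x)$, choose
$\xi\in\mathbb F_p^{n+1}$ uniformly at random, and put $\pi(x)=\xi\cdot\hat x$. For
$h\in\mathbb F_p$ let $Z_h$ be the number of $(x,y)\in\Gamma$ with
$\pi(x)=\pi(y)=h$. Shifting the first coordinate of $\xi$ shows that all the $Z_h$
have the same distribution.

Any minor of a matrix formed by at most four vectors $\hat x$, $x\in P$, has
absolute value at most $24m^4<p$. So such a matrix has the same rank over
$\mathbb F_p$ as over $\mathbb Q$. For $(x,y)\in\Gamma$ the vectors $\hat x,\hat y$
are independent. Therefore
\[
\mathbb E Z_0=\frac{N}{p^2},\qquad
\mathbb E Z_0^2=\sum_{(x,y)\in\Gamma}\ \sum_{(x',y')\in\Gamma}
p^{-\operatorname{rank}(\hat x,\hat y,\hat x',\hat y')}.
\]

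Fix $(x,y)$. If the rank is $2$, then $x'$ and $y'$ lie on the line through $x$ and
$y$, which leaves at most $(m+1)^2$ choices for $(x',y')$. If the rank is $3$, then
Cramer's rule gives a nontrivial relation
\[
a\hat x+b\hat y=a'\hat x'+b'\hat y'
\]
with integer coefficients of absolute value at most $6m^3$. Since $\hat x$ and
$\hat y$ are independent, $(a',b')\neq(0,0)$. Each choice of the coefficients thus
leaves at most $L$ choices for $(x',y')$. It follows that
\[
\mathbb E Z_0^2\ll_m \frac{N}{p^2}\left(1+\frac{L}{p}+\frac{N}{p^2}\right).
\]
We have $p^2\leq 4N^2/L^2\leq 4N$ and $L/p\leq 2N/p^2$, so
$\mathbb E Z_0^2\ll_m(\mathbb E Z_0)^2$. By the Cauchy--Schwarz inequality, each
$Z_h$ is positive with probability at least some $c_m>0$.

Fix $\xi$ so that $Z_h>0$ for at least $c_mp$ residues $h$. Represent each of these
by an integer $0\leq h<p$, and select one pair $(x,y)\in\Gamma$ with
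$\pi(x)=\pi(y)=h$. Different residues get different pairs, so the triples $(h,x,y)$
form a ladder. If $(g,s)\in V+V$, then
\[
s\in P+P,\qquad 0\leq g<2p,\qquad g\equiv\xi\cdot(2,s)\pmod p.
\]
So there are at most two values of $g$ for each $s$.
\end{proof}

\section{Sets with few sums}

Hennecart, Robert, and Yudin \cite{HRY} showed that the lattice points of a simplex
of high dimension have many more differences than sums. Their sets would give, in
the proof below, any exponent above $\log4/\log(1+\sqrt2)=1.5728\ldots$. We gain a
little more by restricting the coordinates to a numerical semigroup. The idea of
using such digit sets comes from recent computer searches for a related constant of
Gyarmati, Hennecart, and Ruzsa \cite{GHR}.

\begin{proof}[Proof of Theorem \ref{main}]
Let
\[
M=\{0,4,5,8,9,10,12,13,14,\ldots\}
\]
be the additive semigroup generated by $0$, $4$ and $5$. We write every integer $d$
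as $y(d)-x(d)$ with $x(d),y(d)\in M$. For $d\in M$ we use $d=d-0$. For the other six
positive integers we use
\[
1=5-4,\quad 2=10-8,\quad 3=8-5,\quad 6=10-4,\quad 7=12-5,\quad 11=15-4.
\]
For negative $d$ we put $x(d)=y(-d)$ and $y(d)=x(-d)$. Let $c(d)=x(d)+y(d)$. The six
exceptional values of $c$ are $9,18,13,14,17,19$. They are distinct, so $c$ takes
each value at most four times on $\mathbb Z$. Define
\begin{align*}
F(z)&=\sum_{s\in M}z^s=1+z^4+z^5+z^8+z^9+z^{10}+\frac{z^{12}}{1-z},\\
G(z)&=\sum_{d\in\mathbb Z}z^{c(d)}
=2F(z)-1+2\left(z^9+z^{13}+z^{14}+z^{17}+z^{18}+z^{19}\right).
\end{align*}
Put $t=0.8556$ and $\tau=0.82$. Then $F(t)=3.80337\ldots$ and
$G(\tau)=5.47346\ldots$. With natural logarithms,
\begin{equation}\label{numbers}
\begin{aligned}
\log F(t)&<1.3359, &\qquad \log(1/t)&<0.15596,\\
\log G(\tau)&>1.6999, &\qquad \log(1/\tau)&>0.19845.
\end{aligned}
\end{equation}
In each column the ratio of the two bounds is less than $0.7859$.

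For a probability distribution $\nu$ on $\mathbb Z$, let
$H(\nu)=-\sum_d\nu(d)\log\nu(d)$ and $c(\nu)=\sum_d\nu(d)c(d)$. We claim that there
is a finitely supported $\nu$ with rational values and $\nu(-d)=\nu(d)$ such that
\begin{equation}\label{nu}
\log F(t)+c(\nu)\log(1/t)<0.7859\,H(\nu)
\quad\text{and}\quad H(\nu)>\log16.
\end{equation}
Consider first $\mu(d)=\tau^{c(d)}/G(\tau)$. Its entropy is
\[
H(\mu)=\log G(\tau)+c(\mu)\log(1/\tau),
\]
so the first inequality holds for $\mu$ by (\ref{numbers}). Since $c(d)\geq8$ unless
$d\in\{0,\pm4,\pm5\}$, we have
\[
c(\mu)\geq 8-\frac{8+8\tau^4+6\tau^5}{G(\tau)}>5.47.
\]
Hence $H(\mu)>2.78>\log16$. The tails of $\mu$ are geometric and both inequalities
are strict. We can therefore obtain $\nu$ from $\mu$ by symmetric truncation and
rational approximation. Fix this $\nu$.

Let $n$ tend to infinity through the integers for which every $n\nu(d)$ is an
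integer. Consider the vectors $(d_1,\ldots,d_n)$ in which each $d$ occurs exactly
$n\nu(d)$ times. By Stirling's formula their number is $N=e^{(H(\nu)+o(1))n}$. Each
of them gives a pair
\[
x=(x(d_1),\ldots,x(d_n)),\qquad y=(y(d_1),\ldots,y(d_n)).
\]
Let $\Gamma$ be the set of these $N$ pairs, and let $P$ be the set of points that
occur in them. The differences $y-x$ are nonzero and distinct. Also
$P\subset\{0,\ldots,m\}^n$, with $m$ independent of $n$.

By the symmetry of $\nu$, the coordinates of any point of $P$ add up to $nc(\nu)/2$.
So every element of $P+P$ lies in $M^n$ and has coordinate sum $nc(\nu)$. It follows
that $|P+P|\,t^{nc(\nu)}\leq F(t)^n$, and by (\ref{nu})
\begin{equation}\label{few}
|P+P|\leq N^{0.7859}
\end{equation}
for large $n$.

Next we check the hypothesis of Lemma \ref{project} with $L=\sqrt N$. Let $I(a,b)$
be the number of values of $ax+by$ on $\Gamma$. The permutations of the coordinates
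act transitively on $\Gamma$ and commute with this map, so each value is taken
exactly $N/I(a,b)$ times. Since $\Gamma$ is invariant under $(x,y)\mapsto(y,x)$, we
have $I(a,b)=I(b,a)$. There are three cases.
\begin{enumerate}
\item If $a\neq\pm b$, then $ax+by$ and $bx+ay$ together determine $(x,y)$. Thus
$I(a,b)^2\geq N$, and each value is taken at most $\sqrt N$ times.
\item If $a=-b\neq0$, then the map is injective on $\Gamma$.
\item If $a=b\neq0$, then its value determines $c(d_1),\ldots,c(d_n)$, and so is
taken at most $4^n$ times. By (\ref{nu}), $4^n\leq\sqrt N$ for large $n$.
\end{enumerate}

Lemma \ref{project} and (\ref{few}) now give a ladder with $q\geq c_m\sqrt N$ rungs
and $|V+V|\leq 2N^{0.7859}$. As $2\cdot0.7859=1.5718$, we can fix $n$ so large that
$q\geq 2$ and $|V+V|\leq q^{1.5719}$. By Lemma \ref{power}, for every $k$ there is
a set $A$ of $k$ integers with distinct consecutive differences and
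$|A+A|\ll k^{1.5719}$. The theorem follows.
\end{proof}

\section{Almost all sums}

Ruzsa and Solymosi \cite{RS} used four pairwise coprime numbers to find two
different sets, both with distinct consecutive differences, whose sumset has size
$O(k^{3/2})$. We extend their construction to any number of sets and take the union.

\begin{proof}[Proof of Theorem \ref{most}]
Suppose that $S$ contains $a+a'$ for all but at most $\varepsilon k^2$ pairs, and
apply Lemma \ref{steps} with $B=A$. Each exceptional pair prevents at most two pairs
$(i,b)$ from being steps, so $\sum_u\rho_u\geq(1-2\varepsilon)k^2$. Hence
\[
(1-2\varepsilon)^2k^4\leq |S|\sum_u\rho_u^2\leq 2k|S|^2,
\]
which is the lower bound.

For the construction, let $J=\lceil1/\varepsilon\rceil$, let $T$ be a large integer,
and put $n=T^{2^{J-1}}$. By the prime number theorem we can choose distinct primes
$p_\omega$, indexed by $\omega\in\{0,1\}^J$, with $T\leq p_\omega\leq(1+o(1))T$. For
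$1\leq j\leq J$ let $u_j<v_j$ be the two numbers
\[
\prod_{\omega:\ \omega_j=0}p_\omega \quad\text{and}\quad
\prod_{\omega:\ \omega_j=1}p_\omega,
\]
in increasing order. They are coprime, and they lie in $[n,2n]$ when $T$ is large.
If $j\neq j'$, then each of $u_j,v_j$ shares $2^{J-2}$ primes with each of
$u_{j'},v_{j'}$. The four greatest common divisors are therefore at least $\sqrt n$.

Put $\delta_j=j/(2J+1)$, and let $A_j$ consist of the numbers
\[
x_{j,i}=4jn^2+u_j\lfloor iv_j/u_j\rfloor,\qquad
y_{j,i}=4jn^2+iv_j+\delta_j\qquad(0\leq i<n).
\]
Let $R_{j,i}$ be the least nonnegative residue of $iv_j$ modulo $u_j$. For fixed $j$
these residues are distinct, and
\[
y_{j,i}-x_{j,i}=R_{j,i}+\delta_j,\qquad
x_{j,i+1}-y_{j,i}=v_j-R_{j,i+1}-\delta_j.
\]
All these differences lie in $(0,2n)$. We have $A_j\subset[4jn^2,(4j+2)n^2)$, so the
gap between $A_j$ and $A_{j+1}$ exceeds $2n$. That gap is congruent to $-\delta_j$
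modulo $1$. Since the $2J$ numbers $\pm\delta_j$ are distinct modulo $1$, the set
$A=A_1\cup\cdots\cup A_J$ has distinct consecutive differences. It has $k=2Jn$
elements.

For $j\neq j'$, each of $A_j+A_{j'}$ and $A_j-A_{j'}$ lies in an interval of length
$4n^2$ and is covered by four arithmetic progressions with differences at least
$\sqrt n$. Thus
\begin{equation}\label{cross}
|A_j\pm A_{j'}|\leq 4(4n^{3/2}+1)\leq20n^{3/2}.
\end{equation}
Only $k^2/J\leq\varepsilon k^2$ pairs have both members in the same $A_j$. Therefore
\[
\sigma_\varepsilon(A)\leq20J^2n^{3/2}\ll\varepsilon^{-1/2}k^{3/2}.
\]
Multiplying $A$ by $2J+1$ gives a set of integers.
\end{proof}

\section{Remarks}

The proof of Theorem \ref{main}, like the construction for $A+A$ in \cite{RS},
depends on sums being fewer than differences. The last construction treats the two
alike, and so it also gives small difference sets.

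\begin{theorem}
There is a $c>0$ such that, for every sufficiently large $k$, some set $A$ of $k$
integers with distinct consecutive differences satisfies
\[
\max\{|A+A|,|A-A|\}\leq k^{2-c}.
\]
\end{theorem}

\begin{proof}
Take $J=37$ in the previous section, and consider the $q=Jn$ triples
\[
(\lfloor y_{j,i}/n\rfloor,\ x_{j,i},\ y_{j,i}).
\]
Any two of the numbers $y_{j,i}$ differ by at least $n$, so the first entries are
distinct. After multiplying the last two entries by $2J+1$ we have a ladder. Before
this scaling, every vertex $(h,z)$ satisfies $|h-z/n|\leq2$. So at most nine
elements of $V\pm V$ share a second coordinate. By (\ref{cross}),
\[
|V\pm V|\leq9\left(4Jn^2+20J^2n^{3/2}\right)<J^2n^2=q^2
\]
for large $n$. Now apply Lemma \ref{power}.
\end{proof}

Freiman and Pigarev \cite{FP} proved that $|P-P|\leq|P+P|^{4/3}$ for every finite
set $P$ of integers. As far as we know, the exponent has never been lowered. (In the
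other direction, (\ref{few}) shows that it cannot be less than $1.2724$, while the
simplices of \cite{HRY} give $1.2715\ldots$.) Their inequality is the case
$\alpha=3/2$ of the next statement.

\begin{theorem}\label{barrier}
Let $\alpha>0$, and suppose that $|A+A|\gg|A|^\alpha$ for all sets $A$ of integers
with distinct consecutive differences. Then every finite set $P$ of integers
satisfies
\[
|P-P|\leq|P+P|^{1+1/(2\alpha)}.
\]
\end{theorem}

\begin{proof}
We may assume that $|P|\geq2$ and $P\subset\{0,\ldots,m\}$. Let $\Gamma$ contain one
pair for each nonzero difference of the Cartesian power $P^n$, so that
$N=|P-P|^n-1$. Given $ax+by$, one of $x,y$ determines the other. Hence Lemma
\ref{project} applies with $L=|P|^n$ when $n$ is large. It gives a ladder with
$q\gg_m(|P-P|/|P|)^n$ rungs and $|V+V|\leq2|P+P|^n$. By Lemma \ref{power} and the
hypothesis, $|V+V|\geq q^\alpha$. Letting $n\to\infty$ we obtain
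\[
|P+P|\geq\left(\frac{|P-P|}{|P|}\right)^{\alpha}
\geq\left(\frac{|P-P|}{|P+P|}\right)^{2\alpha}.
\]
The last step is Ruzsa's triangle inequality, in the form
$|P|\,|P-P|\leq|P+P|^2$ (see \cite{R}).
\end{proof}

The supremum of the exponents $\alpha$ that satisfy the hypothesis of Theorem
\ref{barrier} lies between $3/2$ and $1.572$. We expect it to exceed $3/2$, but we
have not been able to prove this. By Theorem \ref{barrier} a proof would improve the
Freiman--Pigarev inequality, and by Theorem \ref{most} it would have to use the sums
of a vanishing proportion of the pairs.

\begin{thebibliography}{99}

\bibitem{BGS}
A.~Balog, A.~Granville, and J.~Solymosi, Gaps between fractional parts, and additive
combinatorics. arXiv:1410.8404.

\bibitem{C}
A.~Cushman, A note on the sum-product problem and the convex sumset problem.
arXiv:2512.13849.

\bibitem{CDW}
A.~Cushman, C.~Demeter, and S.~Wu, Near optimal three-fold additive energy bound for
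points on convex curves. arXiv:2608.12316.

\bibitem{ENR}
Gy.~Elekes, M.~Nathanson, and I.~Ruzsa, Convexity and sumsets. {\em J. Number
Theory} 83 (2000), 194--201.

\bibitem{FP}
G.~A.~Freiman and V.~P.~Pigarev, The relation between the invariants $R$ and $T$
(Russian). Kalinin. Gos. Univ., Moscow (1973), 172--174.

\bibitem{GHR}
K.~Gyarmati, F.~Hennecart, and I.~Ruzsa, Sums and differences of finite sets.
{\em Funct. Approx. Comment. Math.} 37 (2007), 175--186.

\bibitem{HRY}
F.~Hennecart, G.~Robert, and A.~Yudin, On the number of sums and differences.
{\em Ast\'erisque} 258 (1999), 173--178.

\bibitem{RuSt}
M.~Rudnev and S.~Stevens, An update on the sum-product problem. {\em Math. Proc.
Cambridge Philos. Soc.} 173 (2022), 411--430.

\bibitem{R}
I.~Ruzsa, Sumsets and structure. In: Combinatorial Number Theory and Additive Group
Theory, Birkh\"auser, Basel (2009), 87--210.

\bibitem{RSSS}
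I.~Ruzsa, G.~Shakan, J.~Solymosi, and E.~Szemer\'edi, On distinct consecutive
differences. arXiv:1910.02159.

\bibitem{RS}
I.~Ruzsa and J.~Solymosi, Sumsets of semiconvex sets. arXiv:2008.08021.

\bibitem{S}
J.~Solymosi, On distinct consecutive differences. arXiv:math/0503069.

\end{thebibliography}
\end{document}
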